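\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Small Laplacian eigenvalues of a tree]
{A short proof that most Laplacian eigenvalues of a tree are small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Jacobs, Oliveira and Trevisan, and of Sin, says that a tree on
$n\geq 2$ vertices has at least $\lceil \frac n2\rceil$ Laplacian eigenvalues
below $2-\frac2n$. We deduce it from the sign of one $3\times 3$ determinant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a graph on $n$ vertices, with adjacency matrix $A$ and diagonal
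matrix of degrees $D$. Its \emph{Laplacian eigenvalues} are the eigenvalues of
$L=D-A$. They are nonnegative, and their mean is the average degree of $G$. A
basic question about their distribution is how many fall on each side of this
mean. As in \cite{JOT}, call an eigenvalue \emph{small} if it is strictly
below the mean, and \emph{large} if it is not. The number of large eigenvalues
is the parameter $\sigma(G)$ of \cite{DMT}. We write $m_G[a,b)$ for the number
of Laplacian eigenvalues in $[a,b)$. All counts include multiplicity.

For a tree the mean is $d_n=2-\frac2n$. Our aim is to give a short proof of
the following result, which was conjectured in 2011 by Trevisan, Carvalho,
Del~Vecchio and Vinagre \cite{TCDV}.

\begin{theorem}\label{thr:main}
If $T$ is a tree on $n\geq 2$ vertices, then
$m_T[0,d_n)\geq\left\lceil \frac n2\right\rceil$.
\end{theorem}

In terms of large eigenvalues, the claim is that
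\[
\sigma(T)\leq\left\lfloor \frac n2\right\rfloor .
\]
The one-vertex tree has to be excluded, because $[0,d_1)$ is empty. The bound
is attained for every $n\geq2$ by the path, since $\lfloor\frac n2\rfloor$ of
its Laplacian eigenvalues $2-2\cos\frac{k\pi}{n}$, $0\leq k<n$, are at
least~$2$.

The weaker bound with $2$ in place of $d_n$ appears in \cite{Guo,BRT}. The
conjecture was first settled for caterpillars and trees of diameter three
\cite{TCDV}, and then for diameter four \cite{JT18}. The general case is due
to Jacobs, Oliveira and Trevisan \cite{JOT} and, independently, to Sin
\cite{Sin}. The proof in \cite{JOT} uses the diagonalization algorithm of
\cite{JT11} to show that three local operations do not decrease $\sigma$. A
reduction procedure and a long case analysis then take every tree with
$n\geq 8$ to one of four prototypes, according to $n$ modulo $4$, while the
smaller trees are checked by computer. Bartur\'en and Oliveira \cite{BO}
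recently used the same scheme to extend the theorem to the matrices
$A_\alpha=\alpha D+(1-\alpha)A$ with $0\leq\alpha\leq\frac12$. The range
$\alpha>\frac12$ is studied in \cite{BOT}. (We have not had access to the text
of \cite{Sin}, so our comparison of methods is with \cite{JOT,BO}.)

We instead write $L-d_nI$ as a sum of $\lfloor\frac n2\rfloor$ symmetric
matrices, each supported on at most three vertices and each having just one
positive eigenvalue. This needs no diagonalization algorithm, transformations,
prototypes or computer checks, and it treats all orders at once. Two
ingredients are classical. Cutting a connected graph into paths with two edges
goes back to Kotzig \cite{Kotzig}, and bounding the number of positive
eigenvalues by summing over an edge partition is the idea behind the
Graham--Pollak theorem \cite{GP}. What we add is a way of sharing the diagonal
of $L-d_nI$ among the edges that makes these ideas apply. The only outside
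result used in the proof is the spectral theorem for real symmetric matrices.

Section~\ref{sec:not} defines the \emph{balance} of an edge. In
Section~\ref{sec:stra} we use it to split $L-d_nI$ over the edges, and we
group the edges into short paths. Section~\ref{sec:signs} finds the signs of
the eigenvalues belonging to one short path, and Theorem~\ref{thr:main}
follows in Section~\ref{sec:red}. Section~\ref{sec:exa} carries out the
construction on a particular tree.

\section{Notation}\label{sec:not}

Fix a tree $T=(V,E)$ on $n\geq2$ vertices, and write $u\sim v$ when $uv\in E$.
For $u\sim v$, let $n(v,u)$ be the number of vertices in the component of
$T-v$ that contains $u$. The \emph{balance} of the edge $vu$, seen from $v$,
is
\[
b(v,u)=1-\frac{2\,n(v,u)}{n}.
\]

\begin{lemma}\label{lem:balance}
For every vertex $v$ the following hold.
\begin{itemize}
\item[(a)] If $u\sim v$, then $b(u,v)=-b(v,u)$ and $|b(v,u)|<1$.
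\item[(b)] $\sum_{u\sim v}b(v,u)=\deg(v)-d_n$.
\item[(c)] If $u$ and $w$ are distinct neighbors of $v$, then
$b(v,u)+b(v,w)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The positive integers $n(v,u)$ and $n(u,v)$ count the vertices on the two
sides of the edge $uv$. Their sum is $n$, which gives (a). The components of
$T-v$ contain $n-1$ vertices in all, so $\sum_{u\sim v}n(v,u)=n-1$. This gives
(b). It also shows that $n(v,u)+n(v,w)<n$, which is (c).
\end{proof}

\section{Strategy and combinatorial tools}\label{sec:stra}

Our goal is to find $\lfloor\frac n2\rfloor$ linear conditions on
$x\in\mathbb{R}^V$ under which the form $x^{\top}(L-d_nI)x$ is negative
definite. To each edge $e=vu$ we assign the quadratic form
\[
q_e(x)=b(v,u)\,(x_v^2-x_u^2)-2x_vx_u .
\]
By Lemma~\ref{lem:balance}(a), it does not matter which end of $e$ is
called~$v$. When these forms are added, the coefficient of $x_v^2$ is
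$\deg(v)-d_n$ by Lemma~\ref{lem:balance}(b), and the mixed terms add up to
$-x^{\top}Ax$. Therefore
\begin{equation}\label{eq:split}
x^{\top}(L-d_nI)x=\sum_{e\in E}q_e(x).
\end{equation}

Call a path \emph{short} if it has one or two edges. We will group the terms
of \eqref{eq:split} into short paths and impose one linear condition for each.
The grouping comes from the following version for trees of Kotzig's
decomposition \cite{Kotzig}.

\begin{lemma}\label{lem:paths}
The edges of a tree on $n$ vertices can be partitioned into
$\lfloor\frac n2\rfloor$ short paths.
\end{lemma}

\begin{proof}
This is clear for $n\leq2$. For $n\geq3$, let $u,v,w$ be the first three
vertices of a longest path, so that every neighbor of $v$ other than $w$ is a
leaf. If $\deg(v)=2$, take the path $uvw$ and delete $u$ and $v$. Otherwise
$v$ is adjacent to a leaf $u'\notin\{u,w\}$, and we take the path $uvu'$ and
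delete $u$ and $u'$. The unused edges are those of the remaining tree on
$n-2$ vertices, and induction applies.
\end{proof}

\section{Signs on short paths}\label{sec:signs}

For a short path $P$ in $T$, put $q_P=\sum_{e\in E(P)}q_e$. This form involves
only the vertices of $P$. Let $M_P$ be its symmetric matrix in those two or
three variables.

\begin{proposition}\label{prop:signs}
One eigenvalue of $M_P$ is positive, and all the others are negative.
\end{proposition}

\begin{proof}
If $P$ is a single edge $vu$, then with $s=b(v,u)$ we have
\[
M_P=\begin{pmatrix} s&-1\\ -1&-s\end{pmatrix},
\]
whose eigenvalues are $\pm\sqrt{1+s^2}$. If $P=uvw$, then with $s=b(v,u)$ and
$t=b(v,w)$ we have
\[
M_P=\begin{pmatrix} -s&-1&0\\ -1&s+t&-1\\ 0&-1&-t\end{pmatrix},
\qquad \det M_P=(s+t)(1+st).
\]
By Lemma~\ref{lem:balance}, $s+t>0$ and $|st|<1$, so the determinant is
positive. Hence either all three eigenvalues are positive, or one is positive
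and two are negative. The trace is zero, which rules out the first
possibility.
\end{proof}

\section{Reduction: From the tree to its short paths}\label{sec:red}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
Let $\mathcal P$ be a partition given by Lemma~\ref{lem:paths}. For each
$P\in\mathcal P$, take an eigenvector of $M_P$ for its positive eigenvalue,
and extend it by zeros to a vector $z_P\in\mathbb{R}^V$. The space $W$ of
vectors orthogonal to every $z_P$ has dimension at least
$n-\lfloor\frac n2\rfloor=\lceil\frac n2\rceil$.

Let $x\in W$ be nonzero. By Proposition~\ref{prop:signs}, $q_P(x)\leq0$ for
each $P\in\mathcal P$, with equality only if $x$ vanishes at all vertices
of~$P$. Since $n\geq2$, the paths cover $V$, so at least one of these
inequalities is strict. By \eqref{eq:split},
\[
x^{\top}(L-d_nI)x=\sum_{P\in\mathcal P}q_P(x)<0 .
\]
On the other hand, this form is nonnegative on the space $U$ spanned by the
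eigenvectors of $L$ with large eigenvalues. Thus $U\cap W=\{0\}$, and
\[
m_T[0,d_n)=n-\dim U\geq\dim W\geq\left\lceil\frac n2\right\rceil. \qedhere
\]
\end{proof}

\begin{remark}
The same proof gives the main theorem of \cite{BO}. Let $|\beta|\geq1$, and
replace the term $-2x_vx_u$ of $q_e$ by $2\beta x_vx_u$. Then \eqref{eq:split}
holds with $D+\beta A$ in place of $L$. The two matrices in
Proposition~\ref{prop:signs} still have trace zero, and their determinants
become $-(\beta^2+s^2)<0$ and $(s+t)(\beta^2+st)>0$. So $D+\beta A$ has at
least $\lceil\frac n2\rceil$ eigenvalues below $d_n$. For
$0<\alpha\leq\frac12$, the choice $\beta=\frac{1-\alpha}{\alpha}$ shows that
$A_\alpha$ has at least $\lceil\frac n2\rceil$ eigenvalues strictly below
$\alpha d_n$. By continuity, the non-strict statement of \cite{BO} holds at
$\alpha=0$ as well.
\end{remark}

\section{A complete example}\label{sec:exa}

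The tree in Figure~\ref{fig:exa} has $n=6$ and $d_6=\frac53$. We partition its
edges into the short paths $v_1v_2v_3$, $v_5v_4v_3$ and $v_3v_6$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\draw[line width=1.6pt] (1,0)--(3,0);
\draw[line width=1pt,dashed] (3,0)--(5,0);
\draw[line width=1pt,dotted] (3,0)--(3,1);
\foreach \i in {1,...,5}
  {\fill (\i,0) circle (2pt); \node[below=3pt] at (\i,0) {$v_{\i}$};}
\fill (3,1) circle (2pt); \node[right=3pt] at (3,1) {$v_6$};
\end{tikzpicture}
\caption{A tree cut into three short paths.}\label{fig:exa}
\end{figure}

The balances are $b(v_2,v_1)=b(v_4,v_5)=b(v_3,v_6)=\frac23$ and
$b(v_2,v_3)=b(v_4,v_3)=-\frac13$. Hence
\[
M_{v_1v_2v_3}=M_{v_5v_4v_3}=
\frac13\begin{pmatrix} -2&-3&0\\ -3&1&-3\\ 0&-3&1\end{pmatrix},
\qquad
M_{v_3v_6}=\frac13\begin{pmatrix} 2&-3\\ -3&-2\end{pmatrix}.
\]
The three blocks overlap only at $v_3$, where their diagonal entries add up to
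$\frac43=\deg(v_3)-d_6$, in agreement with \eqref{eq:split}. All have trace
zero, and their determinants are $\frac7{27}$, $\frac7{27}$ and
$-\frac{13}9$. Each therefore has a single positive eigenvalue, and
$\sigma(T)\leq3$. In fact the Laplacian eigenvalues of this tree are
\[
0,\quad \frac{3-\sqrt5}2,\quad \frac{5-\sqrt{13}}2,\quad 2,\quad
\frac{3+\sqrt5}2,\quad \frac{5+\sqrt{13}}2,
\]
and exactly the first three are small.

\end{document}
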